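\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{The Sarkisov program by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacon and M\textsuperscript{c}Kernan that birational maps between Mori fibre spaces factor into Sarkisov links.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give a short proof of the following theorem of Hacon and M\textsuperscript{c}Kernan \cite{HM}:

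\begin{theorem}\label{t_terminal}
Let $X\to S$ and $Y\to T$ be Mori fibre spaces, where $X$ and $Y$ are $\Q$-factorial and terminal.

Then every birational map $X\rto Y$ is a composition of Sarkisov links between $\Q$-factorial terminal Mori fibre spaces.
\end{theorem}

As in \cite{HM}, this is a special case of a result about pairs. Let $(Z,\Phi)$ be a projective $\Q$-factorial kawamata log terminal (klt) pair. In this paper an \textit{output} of $(Z,\Phi)$, written $X/S$, is a finite sequence $f\colon Z\rto X$ of flips and divisorial contractions of the $(K_Z+\Phi)$-MMP, followed by a $(K_X+f_*\Phi)$-negative extremal contraction of fibre type $\phi\colon X\to S$. We identify two outputs if the induced birational map is an isomorphism of Mori fibre spaces.

\begin{theorem}\label{t_pairs}
Let $X/S$ and $Y/T$ be outputs of $(Z,\Phi)$.

Then the induced map $\sigma\colon X\rto Y$ is a composition of Sarkisov links, each of which joins two outputs of $(Z,\Phi)$.
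\end{theorem}

This is \cite[Theorem 1.3]{HM}, with the small addition that the pair stays the same throughout. In \cite{HM} it is first replaced by a resolution.

A \textit{Sarkisov link} between Mori fibre spaces $\phi$ and $\psi$ is a birational map $X\rto Y$ induced by a commutative diagram
\[
\begin{tikzcd}[column sep=small,row sep=scriptsize]
X' \arrow[rr,dashed] \arrow[d] & & Y' \arrow[d] \\
X \arrow[d,"\phi"'] & & Y \arrow[d,"\psi"] \\
S \arrow[dr,"s"'] & & T \arrow[dl,"t"] \\
& R &
\end{tikzcd}
\]
with the following properties. One of $X'\to X$ and $s$ is the identity and the other is an extremal contraction, which is divisorial if it is $X'\to X$. The same holds on the right. There is a klt pair $(X',\Xi)$ with $K_{X'}+\Xi$ numerically trivial over $R$, and the top arrow is a sequence of $(K_{X'}+\Xi)$-flops over $R$. The four possibilities are
\begin{align*}
\text{I}:&\quad S=R,\ Y'=Y; & \text{II}:&\quad S=R=T;\\
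\text{III}:&\quad X'=X,\ T=R; & \text{IV}:&\quad X'=X,\ Y'=Y.
\end{align*}
In type IV one asks that $s$ and $t$ are both of fibre type (IV${}_m$) or both small (IV${}_s$). Every variety in the diagram is $\Q$-factorial, apart from $R$ in type IV${}_s$.

There have been two approaches to \eqref{t_terminal}. The first is due to Sarkisov and Reid, and was carried out for threefolds by Corti \cite{Corti}; see also \cite{BM}. One builds the links one at a time by the $2$-ray game, and then has to show that the process stops, and that it stops at $Y/T$. Liu \cite{Liu}, following Hacon \cite{Hacon}, does this in every dimension by scaling two divisors at once. Recently Hashizume \cite{Hashizume}, using work of He \cite{He}, deduced that the original algorithm stops from a new theorem on termination of flips. We prove nothing about that algorithm here.

The second approach is that of \cite{HM}; see also \cite{CS}, \cite{Kaloghiros} and \cite{CK}. One divides a space of boundaries into polytopes according to their ample models. One then shows that dimensions and incidences of polytopes detect $\Q$-factoriality, contractions and relative Picard numbers, constructs a plane on which this remains true, and classifies the edges and the boundary vertices in that plane. The links are found by following the boundary of the pseudo-effective region.

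The proof in \cite{HM} is the closest to ours. We take from it the idea of moving along that boundary in general position, and we too rely on the finiteness of models in \cite{BCHM}. But we use only the fact that the number of models is finite. The decomposition into polytopes is not needed, and neither is the analysis of its faces.

Let $H$ be an ample class and let $D=K_Z+\Phi+\tau H$ lie on the boundary of the pseudo-effective cone. The MMP with scaling of $H$ gives an output on which $D$ is nef and is pulled back from the base. Given two such outputs, we write down the diagram above directly. The variety $R$ is defined by $D$, the morphism $X'\to X$ extracts the divisors of $Y$ which are missing from $X$, and $Y'\to Y$ is defined likewise. The main observation is that $D$ lies in a \textit{rational} subspace of $N^1(Z)$ of codimension at least $\rho(X')-\rho(R)$. So if $H$ avoids countably many subspaces of codimension at least two, then $\rho(X')-\rho(R)\leq 2$, and this forces the diagram to be a link or an isomorphism, \eqref{t_link}. Removing these subspaces does not disconnect the ample cone, and the factorisation follows from the connectedness of an interval, \eqref{l_path}.

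The description of links by fibrations of relative Picard number two is well known, see \cite[\S 3]{BLZ}. The argument for \eqref{l_flops} is Kawamata's \cite{Kawamata}. The induction in \S 4, which passes from the MMP with scaling to an arbitrary MMP, is adapted from Corti and Kaloghiros \cite[\S 3.3]{CK}.

The surface used as an illustration in \cite{HM} shows why some classes must be avoided. Let $Z$ be $\PP^2$ blown up at two points and let $\Phi=0$. There are five outputs: the plane, two copies of $\mathbb{F}_1$, and the two rulings of $\PP^1\times\PP^1$. If $H=-K_Z$ then $D=0$, and the MMP with scaling can end with any of the five, although no single link joins $\PP^2$ to $\PP^1\times\PP^1$. The multiples of $-K_Z$ are the only ample classes we remove, and a path in the three dimensional ample cone can go around them.

\section{Notation and conventions}

Varieties are normal and projective over $\mathbb{C}$, and divisors have real coefficients. We use the terminology of \cite{KM} and \cite{BCHM}, and the basic results of \cite{KM}: the rigidity and negativity lemmas and the cone and contraction theorems. $N^1(X)$ is the space of $\R$-Cartier divisors modulo numerical equivalence, and $\rho(X)$ is its dimension. A subspace is \textit{rational} if it is spanned by classes of Cartier divisors. We write $D\sim_{\R,U}0$ if $D$ is $\R$-linearly equivalent to a pullback from $U$.

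A contraction morphism which preserves the Picard number is an isomorphism. It is \textit{extremal} if it lowers the Picard number by one, in which case the contracted curves span a single ray. A small birational morphism onto a $\Q$-factorial variety is an isomorphism. The total space of a Mori fibre space is always assumed to be $\Q$-factorial, and then so is the base. As the fibres cover the total space, effective divisors are non-negative and big divisors are positive on the contracted ray.

Let $f\colon Z\rto X$ be a birational contraction of $\Q$-factorial varieties. It contracts $\rho(Z)-\rho(X)$ prime divisors, and $f_*$ preserves numerical equivalence and bigness. If $p\colon W\to Z$ and $q\colon W\to X$ resolve $f$, put
\[
E_f(D)=p^*D-q^*f_*D.
\]
This divisor is $q$-exceptional and is a linear function of the class of $D$ in $N^1(Z)$. The map $f$ is \textit{$D$-non-positive} if $E_f(D)\geq 0$. This property is preserved by composition, and it holds for a step of an MMP if $D$ is non-positive on the contracted ray. If $f$ is a $D$-non-positive map over $U$ and $f_*D$ is nef over $U$, we call $f$ a \textit{nef model} of $D$ over $U$. We omit $U$ if it is a point. When $D=K_Z+\Theta$ is klt, a nef model is a $\Q$-factorial weak log canonical model in the sense of \cite{BCHM}, and $(X,f_*\Theta)$ is klt.

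The following is standard.

\begin{lemma}\label{l_unique}
If $f\colon Z\rto X$ and $g\colon Z\rto Y$ are nef models of $D$ over $U$, then $E_f(D)=E_g(D)$ on a common resolution. Equivalently, $f_*D$ and $g_*D$ have the same pullback.
\end{lemma}
\begin{proof}
The divisor $E_g(D)-E_f(D)$ has effective pushforward to $X$, and its negative is nef over $X$. It is effective by the negativity lemma. Now exchange $f$ and $g$.
\end{proof}

We need four results from \cite{BCHM}. In order, they are Corollaries 1.4.2, 3.9.2 and 1.4.3, and a special case of Theorem E.

\begin{theorem}\label{t_bchm}
Let $(Z,\Theta)$ be a $\Q$-factorial klt pair and let $Z\to U$ be a morphism.
\begin{enumerate}
\item If $\Theta$ is big over $U$, $C\geq 0$, and $K_Z+\Theta+C$ is klt and nef over $U$, then the $(K_Z+\Theta)$-MMP over $U$ with scaling of $C$ exists and terminates.
\item If $\Theta$ is big over $U$ and $K_Z+\Theta$ is nef over $U$, then $K_Z+\Theta$ is semiample over $U$.
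\item Given finitely many exceptional divisors over $Z$ of log discrepancy at most one, there is a birational morphism $Z'\to Z$, with $Z'$ $\Q$-factorial, which extracts exactly these divisors.
\item Let $A$ be a general ample $\Q$-divisor and let $B_1,\dots,B_k\geq 0$ be such that $(Z,\Theta+A+\sum B_i)$ is klt. Up to isomorphism of the target, only finitely many maps $Z\rto X$ are nef models of $K_Z+\Theta+A+\sum b_iB_i$ for some $b_1,\dots,b_k\in[0,1]$.
\end{enumerate}
\end{theorem}

\section{The Mori fibre spaces of an ample class}

In this section $(Z,\Phi)$ is a $\Q$-factorial klt pair such that $K=K_Z+\Phi$ is not pseudo-effective.

For an ample class $H\in N^1(Z)$ there is a unique $\tau(H)>0$ such that
\[
D(H)=K+\tau(H)H
\]
is pseudo-effective but not big. The function $\tau$ is continuous, since being big and failing to be pseudo-effective are both open conditions.

\begin{definition}\label{d_adapted}
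For an output $X/S$, with map $f\colon Z\rto X$, let $\cC(X/S)$ be the cone of classes $D\in N^1(Z)$ such that $f$ is a nef model of $D$ and $f_*D$ is numerically trivial over $S$.

We say that $X/S$ is \textbf{adapted} to an ample class $H$ if $D(H)\in\cC(X/S)$.
\end{definition}

The cone $\cC(X/S)$ is closed, and its elements are pseudo-effective but not big. In particular, if $K+cH\in\cC(X/S)$ for some $c>0$, then $c=\tau(H)$ and $X/S$ is adapted to $H$.

\begin{definition}\label{d_generic}
An ample class $H$ is \textbf{generic} if $H\notin L+\R K$ for every rational subspace $L\subset N^1(Z)$ of codimension at least three.
\end{definition}

There are countably many subspaces $L+\R K$, each of codimension at least two. So generic classes are dense in the ample cone.

The first lemma is a routine consequence of \eqref{t_bchm}; compare \cite{Araujo}.

\begin{lemma}\label{l_finite}
Every ample class has an adapted output. If $P$ is a compact set of ample classes, then only finitely many outputs are adapted to some class in $P$.
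\end{lemma}
\begin{proof}
Given $H$, take $0<a<\tau(H)<b$ with $K+bH$ ample, and represent $H$ by an effective divisor with $(Z,\Phi+bH)$ klt. The $(K+aH)$-MMP with scaling of $(b-a)H$ ends with a Mori fibre space $X\to S$. Each ray it contracts is negative for $K+aH$ and trivial for a nef divisor $K+\lambda H$, where $\lambda>a$ does not increase from one step to the next. So each ray is $H$-positive and $K$-negative, and $X/S$ is an output. If $c$ is the last value of $\lambda$, then $K+cH$ is non-positive on each ray. Hence $K+cH\in\cC(X/S)$.

Choose a small general ample $\Q$-divisor $A$ so that the compact set $\{\tau(H)H-A\mid H\in P\}$ consists of ample classes. This set lies in the convex hull of finitely many rational ample classes. Represent them by general divisors $B_i\geq 0$, so that $(Z,\Phi+A+\sum B_i)$ is klt. For each $H\in P$ we then have $D(H)\equiv K+A+B$, with $B$ a convex combination of the $B_i$. By (4) of \eqref{t_bchm}, only finitely many maps $f\colon Z\rto X$ occur.

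Fix one of them and write $f_*A\equiv 2A'+N$, with $A'$ ample and $N\geq 0$. The ray $\gamma$ contracted by $X\to S$ satisfies
\[
(K_X+f_*\Phi+A')\cdot\gamma=-(A'+N+f_*B)\cdot\gamma<0.
\]
By the cone theorem there are finitely many such rays.
\end{proof}

The next two lemmas will supply the flops in a link and the division of type IV into two cases.

\begin{lemma}\label{l_flops}
Let $\chi\colon X'\rto Y'$ be a small birational map of $\Q$-factorial varieties over $R$. Suppose that $(X',\Xi)$ is klt, $\Xi$ is big and $K_{X'}+\Xi\sim_{\R,R}0$.

Then $\chi$ is a sequence of $(K_{X'}+\Xi)$-flops over $R$. If $X'\to R$ is a Mori fibre space then $\chi$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $G\geq 0$ be the strict transform of an ample divisor on $Y'$. By the negativity lemma $\chi$ is a nef model of $G$. For small $\epsilon>0$, the $(K_{X'}+\Xi+\epsilon G)$-MMP over $R$ with scaling of an ample divisor ends with a nef model $X'\rto X''$ of $G$ over $R$. As $\chi_*G$ is ample, \eqref{l_unique} and the rigidity lemma show that $X''\rto Y'$ is a morphism. It contracts no divisor, since $\chi$ is small, and so it is an isomorphism. Thus every step of the MMP is a flip, and hence a $(K_{X'}+\Xi)$-flop. If $X'\to R$ is a Mori fibre space then $X'$ has no small contraction over $R$, and there are no steps.
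\end{proof}

\begin{lemma}\label{l_four}
Let $\phi\colon X\to S$ and $\psi\colon Y\to T$ be Mori fibre spaces, and let $s\colon S\to R$ and $t\colon T\to R$ be extremal contractions. Suppose that $\sigma\colon X\rto Y$ satisfies the hypotheses of \eqref{l_flops} and is not an isomorphism of Mori fibre spaces.

Then either $s$ and $t$ are of fibre type and $R$ is $\Q$-factorial, or they are small and $R$ is not $\Q$-factorial.
\end{lemma}
\begin{proof}
The hypotheses are symmetric in $X$ and $Y$. We first note:
\begin{itemize}
\item[($*$)] If $u\colon V\to U$ is one of $\phi$, $\psi$, $s$, $t$ and is of fibre type, then a $\Q$-divisor $G\geq 0$ on $V$ which does not dominate $U$ is the pullback of an effective $\Q$-Cartier divisor.
\end{itemize}
Indeed, suppose that $u$ is $\phi$ or $s$. As $G$ misses the general fibre, its pullback $\tilde G$ to $X$ is numerically trivial over $U$. It is semiample over $U$, by (2) of \eqref{t_bchm} applied to $K_X+\Xi+\epsilon\tilde G$. So a multiple of $\tilde G$ is cut out by a section of a line bundle pulled back from $U$, and this section descends to $U$.

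Suppose that $s$ is birational and contracts a prime divisor $F$. The divisor $\sigma_*\phi^*F$ does not dominate $R$, so by ($*$) it equals $\psi^*G$ for some non-zero $G\geq 0$. The image $t(G)\subset s(F)$ has codimension at least two, so by ($*$) again $t$ is birational. By the negativity lemma $-F$ and $-G$ are ample over $R$. As $\sigma$ is small, $s_*\mathcal{O}_S(-mF)=t_*\mathcal{O}_T(-mG)$ for all sufficiently divisible $m$. Taking Proj gives $S=T$. But then $\sigma$ is an isomorphism over $S$ by \eqref{l_flops}, a contradiction.

So each of $s$ and $t$ is small or of fibre type. If one is small then $R$ is not $\Q$-factorial. If one is of fibre type then $R$ is $\Q$-factorial: given a prime divisor on $R$, pull it back over the smooth locus of $R$ and apply ($*$) to the closure.
\end{proof}

\begin{theorem}\label{t_link}
Let $X/S$ and $Y/T$ be distinct outputs which are adapted to the same generic class $H$.

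Then the induced map $X\rto Y$ is a Sarkisov link.
\end{theorem}
\begin{proof}
Represent $D(H)$ by a klt divisor $D=K_Z+\Theta$, with $\Theta-\Phi$ ample and effective. Let $f\colon Z\rto X$ and $g\colon Z\rto Y$ be the given maps, and let $p$, $q$ and $r$ be the morphisms from a common resolution $W$ to $Z$, $X$ and $Y$. By \eqref{l_unique},
\[
p^*D=q^*(K_X+f_*\Theta)+E=r^*(K_Y+g_*\Theta)+E,
\]
where $E\geq 0$ is exceptional over both $X$ and $Y$. By (2) of \eqref{t_bchm}, there are a contraction $h\colon W\to R$ and an ample divisor $M$ on $R$ with
\[
p^*D\sim_{\R}h^*M+E.
\]
Since $h^*M$ is numerically trivial over $S$ and over $T$, the morphism $h$ factors through contractions $s\colon S\to R$ and $t\colon T\to R$.

The pairs $(X,f_*\Theta)$ and $(Y,g_*\Theta)$ have the same log discrepancies. So by (3) of \eqref{t_bchm} there is a $\Q$-factorial $X'\to X$ which extracts exactly those divisors of $Y$ that are exceptional over $X$. Define $Y'\to Y$ in the same way. The maps $Z\rto X'$ and $Z\rto Y'$ are birational contractions, and each contracts precisely the prime divisors $E_1,\dots,E_e$ which are contracted by both $f$ and $g$. In particular $X'\rto Y'$ is small. Let $\Xi$ be the pushforward of $\Theta$ to $X'$. Then $\Xi$ is big and $K_{X'}+\Xi$ is the pullback of $K_X+f_*\Theta$. By \eqref{l_flops}, $X'\rto Y'$ is a sequence of $(K_{X'}+\Xi)$-flops over $R$.

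Now we count dimensions. The class of $D\sim_{\R}p_*h^*M+p_*E$ belongs to the rational subspace
\[
L=p_*h^*N^1(R)+\R E_1+\dots+\R E_e\subset N^1(Z).
\]
Hence $H\in L+\R K$. As $H$ is generic,
\[
\rho(X')-\rho(R)=\rho(Z)-e-\rho(R)\leq\codim L\leq 2.
\]
Thus the Picard number drops by the same amount, at most two, along
\[
X'\to X\to S\to R\qquad\text{and}\qquad Y'\to Y\to T\to R.
\]
The middle arrows account for a drop of one. If the total drop is one then the outer arrows are isomorphisms, and $X/S=Y/T$ by \eqref{l_flops}, which we have excluded. So the total drop is two. In each sequence one outer arrow is then an isomorphism and the other is extremal. This is a link of type I, II, III or IV, and in the last case it has type IV${}_m$ or IV${}_s$ by \eqref{l_four}.
\end{proof}

In \cite{HM} the contractions $s$ and $t$ of a link of type IV${}_m$ are called Mori fibre spaces. If one wants a klt boundary on $S$ for which $s$ is negative, it can be found as follows. As $\Xi$ is big, $\Xi\sim_{\R}\Xi'+\phi^*C$ with $(X,\Xi')$ klt and $C$ a small ample divisor on $S$. Since $K_X+\Xi'\sim_{\R,S}0$, Ambro's canonical bundle formula \cite[Theorem 3.1]{FG} gives a klt pair $(S,\Delta_S)$ with $K_X+\Xi'\sim_{\R}\phi^*(K_S+\Delta_S)$. Then $-(K_S+\Delta_S)$ is ample over $R$. The same applies to $t$.

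\section{Proof of \eqref{t_pairs} and \eqref{t_terminal}}

Call two outputs of $(Z,\Phi)$ \textit{linked} if they are the ends of a finite sequence of outputs of $(Z,\Phi)$ in which the induced maps between neighbours are Sarkisov links. This is an equivalence relation. All of these maps are induced from $Z$, so their composition is the induced map between the ends. Note that if $(Z,\Phi)$ has an output then $K=K_Z+\Phi$ is not pseudo-effective, so that \S 3 applies.

\begin{lemma}\label{l_path}
If $X/S$ and $Y/T$ are adapted to generic classes $H_0$ and $H_1$ respectively, then they are linked.
\end{lemma}
\begin{proof}
Choose an ample class $H'$ outside the countably many proper subspaces $L+\R K+\R H_i$, where $i=0,1$ and $L$ is rational of codimension at least three. The segments from $H_0$ to $H'$ and from $H'$ to $H_1$ form a path $H_t$, $0\leq t\leq 1$, of generic classes.

For each output, the set of $t$ for which it is adapted to $H_t$ is closed, being the inverse image of a closed cone under $t\mapsto D(H_t)$. By \eqref{l_finite} these sets cover $[0,1]$, and only finitely many are non-empty. Let $I$ be the union of the sets belonging to outputs linked to $X/S$, and let $J$ be the union of the others. Then $I$ and $J$ are closed, and they are disjoint by \eqref{t_link}. As $0\in I$, the set $J$ is empty. So $Y/T$ is linked to $X/S$.
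\end{proof}

\begin{proof}[Proof of \eqref{t_pairs}]
By \eqref{l_path}, it is enough to show that every output $X/S$ is linked to an output adapted to a generic class. We prove this for all pairs at once, by induction on the number of steps in $Z\rto X$.

Suppose that there are no steps, so that $Z=X$. Choose $C$ ample on $S$ with $\phi^*C-K$ ample, and a generic class $H$ close to $\phi^*C-K$. There is a number $c$ close to $1$ such that $K+cH$ is numerically trivial over $S$. Then $K+cH$ is the pullback of a class close to $C$, and so it is nef. Thus $X/S$ is adapted to $H$.

Otherwise let $f_1\colon Z\rto Z_1$ be the first step, and let $\pi\colon Z\to\bar Z$ be the contraction of its ray $\gamma$. Put $H=\pi^*C-\frac12K$, with $C$ sufficiently ample on $\bar Z$. Since $-K$ and $f_{1*}K$ are ample over $\bar Z$, the classes
\[
H\qquad\text{and}\qquad H_1=f_{1*}(K+H)
\]
are ample, and $(K+H)\cdot\gamma<0$. These conditions on $H$ are open, and $f_{1*}\colon N^1(Z)\to N^1(Z_1)$ is surjective. After perturbing $H$ we may therefore assume that $H$ is generic for $(Z,\Phi)$ and $H_1$ is generic for $(Z_1,f_{1*}\Phi)$.

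Let $X_1/S_1$ be an output of $(Z_1,f_{1*}\Phi)$ adapted to $H_1$. By induction and \eqref{l_path}, it is linked to $X/S$ through outputs of $(Z_1,f_{1*}\Phi)$, and these are also outputs of $(Z,\Phi)$. Put $c=\tau(H_1)$. The class $D=K+c(K+H)$ is negative on $\gamma$ and $f_{1*}D=D(H_1)$. Hence
\[
K+\frac{c}{1+c}H=\frac{D}{1+c}\in\cC(X_1/S_1)\subset N^1(Z),
\]
and $X_1/S_1$ is adapted to $H$.
\end{proof}

\begin{proof}[Proof of \eqref{t_terminal}]
Resolve the given map by morphisms $Z\to X$ and $Z\to Y$, with $Z$ smooth. Run the $K_Z$-MMP over $X$, using (1) of \eqref{t_bchm}. Since $X$ is terminal, the negativity lemma shows that every exceptional divisor is contracted. Since $X$ is $\Q$-factorial, the MMP ends with $X$. Thus $X/S$, and likewise $Y/T$, is an output of $(Z,0)$. Every output of $(Z,0)$ is $\Q$-factorial and terminal, so \eqref{t_pairs} gives the result.
\end{proof}

Some authors ask in addition that every variety $V$ in the top row of a link be terminal. This holds for the links just constructed. In the notation of \eqref{t_link}, the map $k\colon Z\rto V$ is non-positive for $D=K_Z+\tau(H)H$. The divisor $N=-E_k(H)$ is effective by the negativity lemma. It contains every divisor of $Z$ contracted by $k$, because a general contracted curve in the strict transform of such a divisor is positive on $p^*H$, and so negative on $N$. Hence $E_k(K_Z)=E_k(D)+\tau(H)N$ is effective and contains all of these divisors. The varieties $Z$ to which we applied \eqref{t_link} are terminal, and so $V$ is terminal.

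\end{document}
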